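\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\T}{\intercal}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\pow}{pow}

\title{On Selecting among Many Models\\ by the Gap between Likelihoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider selecting among many non-nested models, at least one of which is true, with the option of abstaining. A natural rule selects the best-fitting model only if it leads every rival by a clear margin. We show that this margin needs no correction for multiplicity. For any finite family of affine models for a Gaussian mean, require twice the log-likelihood ratio against each rival to exceed $x+4k$, where $k$ counts the parameters that the winner has and the rival lacks. The worst-case probability of selecting a wrong model, over all families, dimensions and parameter values, is $\{1+o(1)\}e^{-x/4}$ as $x\to\infty$, with an explicit bound for every $x$. The bound carries over asymptotically to smooth models in exponential families. It also holds for arbitrary families of Gaussian directed acyclic graphs on $p=o(n^{1/6})$ vertices, uniformly over all covariance matrices and without any faithfulness assumption. Cutting the ranked list of models at its first large gap gives a confidence set. The sample size that these guarantees cost, beyond that needed by maximum likelihood, does not depend on the number of models.
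\end{abstract}

\tableofcontents

\section{Introduction}
When models are compared by their maximized likelihoods, it is common to trust the winner only if it is well ahead, and fixed rules of thumb for the margin are widely used \citep{kass,burnham}. Such caution is much needed in learning a directed acyclic graph (DAG). The candidates are non-nested and can be tangent where they meet \citep{evans}, and without a lower bound on signal strength no procedure that always names one model is uniformly consistent \citep{robins}. \citet{guo} treat the smallest instance, a collider against a non-collider on three Gaussian variables. They calibrate the likelihood ratio by an envelope of its local limit laws, and allow the procedure to return both models. They close by suggesting that gaps between the top scores might deliver the same kind of confidence in wider model selection problems.

Here we determine how large the gap must be when there are $N$ candidates. For simple hypotheses, a wrong one is favoured over the truth by a factor $B$ with probability at most $1/B$ \citep{royall}, so a union bound gives the margin $2\log(N/\alpha)$ for twice the log-likelihood ratio. One expects some dependence on $N$ to be necessary, because the best of many wrong models can fit far better than the true one. We show that none is. Informally, when a wrong model wins because there are many wrong models, another wrong model is close behind it. Our main task is to make this hold for every configuration of models.

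The closest earlier results concern rank verification. \citet{gutmann} and \citet{hung} show, under symmetry assumptions, that a winning population can be certified by an unadjusted comparison with the runner-up. \citet{sood} extends this to Gaussian vectors with arbitrary covariance, using standardized differences. For simple hypotheses $\N(\theta_j,I)$, his theorem validates the margin $2z_{\alpha/2}\|\theta_j-\theta_l\|$, where $z_{\alpha/2}$ is the upper normal quantile. That margin grows with the distance between the hypotheses, and the theorem does not cover composite models, whose likelihood ratios are not Gaussian. Conditioning on the winner \citep{fithian} avoids multiplicity more generally, but with critical values that depend on the data and on the whole family. Confidence sets of models can also be formed by testing each candidate against a saturated model \citep{ferrari,edgar} or against a fit to held-out data \citep{wasserman,tse}; these do not calibrate the gaps between candidates. The tests of \citet{vuong} and \citet{shi} compare two models. Gap rules also appear in decoding with erasures \citep{forney}, where the analysis concerns error exponents of good codes. We are not aware of an earlier bound for a fixed likelihood margin that is free of $N$, even for simple Gaussian hypotheses.

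\subsection*{Contributions}
First, we find the envelope of the gap over all finite families of affine Gaussian models, in all dimensions. Its tail is asymptotically that of $2\chi^2_2$, including the leading constant (Theorem~\ref{thm:envelope}). In particular, among arbitrarily many simple Gaussian hypotheses, the worst-case probability that a wrong one beats all the others by a factor $B$ is $\{1+o(1)\}B^{-1/2}$. Second, we obtain selection rules and confidence sets with uniform error control for exponential families and for Gaussian DAGs of growing size (Theorem~\ref{thm:control}). They require nothing about signal strength or about how the models intersect. Third, we show that abstention costs an additive number of observations that is free of $N$ (Proposition~\ref{prop:power}).

\subsection*{Notation}
We write $\gamma$ for the standard Gaussian measure on $\R^d$ and $\varphi$ for its density. The norm $\|\cdot\|$ is Euclidean, and is the Frobenius norm for matrices. $B(r)$ is the closed ball of radius $r$ about the origin. For symmetric matrices, $A\preceq A'$ means that $A'-A$ is positive semidefinite, and $A_+$ is the positive part of $A$. The indicator function is $\I$.

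\subsection*{Setup}
Let $(\M_j)_{j\in\J}$ be a finite family of models. We fix one that contains the true distribution and call it $\M_0$; the label is unknown to the statistician. Let $\ell_j$ be the maximized log-likelihood of $\M_j$ and put $\lambda_{jl}=2(\ell_j-\ell_l)$. Let $k_{jl}\ge0$ be the number of parameters that $\M_j$ has and $\M_l$ lacks, as made precise in Sections~\ref{sec:mle} and~\ref{sec:local}. For example, for two regressions it is the number of covariates in $\M_j$ but not in $\M_l$, and for simple hypotheses it is zero. The \emph{gap rule} with margin $x>0$ is
\begin{equation}\label{eq:rule}
\text{select }\M_j\quad\text{if}\quad \lambda_{jl}>x+4k_{jl}\ \text{ for all } l\ne j .
\end{equation}
If no model qualifies, the rule abstains and returns the union of the candidates. An \emph{error} occurs if it selects some $j\neq0$. Our bounds are stated in terms of
\begin{equation}\label{eq:beta}
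\beta(x)=e^{-x/4}+(x+20)\,e^{-5x/16}.
\end{equation}

\subsection*{Organization}
Section~\ref{sec:mle} describes the likelihood ratios of affine models, and Section~\ref{sec:optimal} gives lower bounds. Section~\ref{sec:local} reduces smooth models to affine ones. Section~\ref{sec:envelope}, which does not use Section~\ref{sec:local}, proves the main inequality. Section~\ref{sec:procedures} establishes the error and power of the procedures, and Section~\ref{sec:discussion} discusses what remains open.

\section{Maximum likelihood in affine Gaussian models}\label{sec:mle}
Let $X\sim\N(\theta,I_d)$, and let each $\M_j$ be an affine subspace of $\R^d$. This covers linear regression with known variance and any design. We have
\[
\lambda_{jl}=\dist(X,\M_l)^2-\dist(X,\M_j)^2 .
\]
Let $P_j$ be the orthogonal projection onto the direction space $V_j$ of $\M_j$, and define
\begin{equation}\label{eq:kappa}
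\kappa_{jl}=\Tr(P_j-P_l)_+=\max_{0\preceq \Pi\preceq I}\Tr\{\Pi(P_j-P_l)\}.
\end{equation}
Since $P_j$ is dominated by the projection onto $V_j+V_l$, we have $\kappa_{jl}\le\dim(V_j+V_l)-\dim V_l$. For affine models, $k_{jl}$ in \eqref{eq:rule} may be any number that is at least $\kappa_{jl}$.

\subsection{Likelihood ratios against the true model}
\begin{definition}
A polynomial $Y$ of degree at most two on a Euclidean space is \emph{admissible} if its Hessian $Q$ satisfies $0\preceq Q\preceq I$ and
\begin{equation}\label{eq:adm}
Y(z)\le\langle z,\nabla Y(z)\rangle-\tfrac12\|\nabla Y(z)\|^2-2\Tr Q\qquad\text{for all }z .
\end{equation}
\end{definition}

For example, the log-likelihood ratio $\langle z,\mu\rangle-\|\mu\|^2/2$ of $\N(\mu,I)$ against $\N(0,I)$ is admissible.

\begin{lemma}\label{lem:reduction}
Suppose $\theta\in\M_0$. Conditionally on $P_0(X-\theta)$, there are admissible polynomials $Y_j$ of a standard Gaussian vector, with $Y_0=0$, such that $\lambda_{jl}>x+4\kappa_{jl}$ implies $Y_j-Y_l>x/2$.
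\end{lemma}
\begin{proof}
Translate so that $\theta=0$ and put $\Pi=I-P_0$. Fix $w=P_0X$. The vector $z=\Pi X$ is standard Gaussian on $V_0^\perp$ and independent of $w$. Let $e_j(z)$ be the residual of $z+w$ after projection onto $\M_j$, so that
\[
\phi_j(z):=\tfrac12\lambda_{j0}=\tfrac12\|z\|^2-\tfrac12\|e_j(z)\|^2 .
\]
On $V_0^\perp$ this function has gradient $z-\Pi e_j$ and Hessian $Q_j=\Pi P_j\Pi$. Hence
\[
\langle z,\nabla\phi_j\rangle-\tfrac12\|\nabla\phi_j\|^2=\tfrac12\|z\|^2-\tfrac12\|\Pi e_j\|^2\ge\phi_j ,
\]
and $Y_j=\phi_j-2\Tr Q_j$ is admissible. By \eqref{eq:kappa}, $\Tr Q_j-\Tr Q_l\le\kappa_{jl}$. Therefore $Y_j-Y_l\ge\lambda_{jl}/2-2\kappa_{jl}$.
\end{proof}

The polynomials $Y_j$ involve a penalty relative to the unknown true model. They are used only in the analysis.

\subsection{Exponential moments}
For admissible $Y$ and $s\in\{1/2,3/4\}$, put
\[
W_s=\exp\{sY+\tfrac12s(1-s)\|\nabla Y\|^2\}.
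\]

\begin{lemma}\label{lem:moments}
We have $\int W_s\dd\gamma\le1$. For every interval $I$ of length $\eta$,
\[
\int\I\{Y\in I\}\,\|\nabla Y\|\,W_s\dd\gamma\le 2\eta/\sqrt{2\pi}.
\]
\end{lemma}
\begin{proof}
The map $\psi(z)=z-s\nabla Y(z)$ is an affine bijection with derivative $I-sQ$. Since $1-u\ge e^{-2u}$ on $[0,3/4]$, we have $\det(I-sQ)\ge e^{-2s\Tr Q}$. Together with \eqref{eq:adm} this gives
\[
\det(I-sQ)\,\varphi(\psi(z))=\det(I-sQ)\,\varphi(z)\,e^{s\langle z,\nabla Y\rangle-s^2\|\nabla Y\|^2/2}\ge W_s(z)\varphi(z).
\]
Integrating proves the first claim.

For the second, let $\tilde Y=Y\circ\psi^{-1}$, a polynomial of degree at most two. As $\nabla Y=(I-sQ)(\nabla\tilde Y)\circ\psi$, we have $\|\nabla Y\|\le\|\nabla\tilde Y\|\circ\psi$. The same change of variables bounds the integral by $S=\int\I\{\tilde Y\in I\}\|\nabla\tilde Y\|\dd\gamma$. We bound $S$ by the rotation argument of \citet{kane}. Let $Z_\omega=Z\cos\omega+Z'\sin\omega$ for independent standard Gaussian vectors $Z,Z'$. For each $\omega$, the vector $Z_\omega$ and its derivative in $\omega$ are independent standard Gaussians. So
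\[
2\pi\sqrt{2/\pi}\;S=\mathbb E\int_0^{2\pi}\I\{\tilde Y(Z_\omega)\in I\}\Big|\frac{\mathrm d}{\mathrm d\omega}\tilde Y(Z_\omega)\Big|\dd\omega\le4\eta ,
\]
because a nonconstant trigonometric polynomial of degree at most two takes each value at most four times in a period.
\end{proof}

\section{Optimal error}\label{sec:optimal}
Let $\err(x)$ be the supremum of the error probability of the gap rule with $k_{jl}=\kappa_{jl}$. The supremum is over all dimensions $d$, all finite families of affine models, and all $\theta\in\M_0$. We first bound it from below, using the random energy model of \citet{derrida}.

\begin{proposition}\label{prop:lower}
For every $x>0$ we have $\err(x)\ge e^{-x/4}$. This holds already for families of simple hypotheses.
\end{proposition}
\begin{proof}
Take $\M_0=\{0\}$, and for $j=1,\dots,N$ let $\M_j$ consist of $R$ times the $j$th coordinate vector of $\R^N$. Here $R=c\sqrt{2\log N}$ with $0<c<2$. Then $\lambda_{j0}=2RZ_j-R^2$ for independent standard normal $Z_j$. Let $Z_{(1)}>Z_{(2)}$ be the two largest. As $N\to\infty$, $Z_{(1)}/\sqrt{2\log N}\to1$ in probability, and $\sqrt{2\log N}\,(Z_{(1)}-Z_{(2)})$ converges in law to a standard exponential variable. Thus $\max_j\lambda_{j0}\to\infty$ in probability, and the error probability tends to $e^{-x/(2c)}$. Let $c\uparrow2$.
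\end{proof}

\begin{remark}\label{rem:necessary}
A term linear in $k_{jl}$ cannot be omitted from \eqref{eq:rule}, since $\lambda_{10}\sim\chi^2_{k_{10}}$ when $\M_0\subset\M_1$. Some distributional structure is also needed. If the true law is uniform on $N$ points and the rivals are the $N$ point masses, then the gap rule errs with probability one whenever $x<2\log N$.
\end{remark}

We also record the standard lower bound on sample size. Suppose that we observe $n$ independent draws from $\N(\theta,I_d)$, with $\theta\in\M_0$. Let $\theta_l$ be the projection of $\theta$ onto $\M_l$, and let $D_l=\|\theta-\theta_l\|^2/2$ be the Kullback--Leibler divergence from the truth to $\M_l$.

\begin{lemma}\label{lem:samples}
Consider any procedure that, whichever candidate is true, selects a different one with probability at most $\alpha$. If it selects $\M_0$ with probability $a$ under $\theta$, then $nD_l\ge a\log(1/\alpha)-\log2$ for every $l\neq0$.
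\end{lemma}
\begin{proof}
The event that $\M_0$ is selected has probability $a$ under $\theta$ and at most $\alpha$ under $\theta_l$. Apply the data processing inequality to its indicator.
\end{proof}

\section{Local asymptotics}\label{sec:local}
We now let the models be smooth manifolds. For each ordered pair $(j,l)$, choose a smooth \emph{encompassing} model $\M_{jl}\supseteq\M_j\cup\M_l$, and set $k_{jl}=\dim\M_{jl}-\dim\M_l$. The saturated model is always available, and a smaller one gives a more powerful rule. We consider two settings, each with $n$ independent observations.
\begin{description}
\item[Setting E.] The $\M_j$ and $\M_{jl}$ are finitely many fixed, relatively closed, embedded $C^2$ submanifolds of the natural parameter space $\Theta$ of a regular minimal exponential family. The true parameters $\theta_n\in\M_0$ converge in $\Theta$.
\item[Setting D.] The $\M_j$ and $\M_{jl}$ are models of centred Gaussian DAGs on $p$ vertices, with $p^6/n\to0$. The number $p$, the graphs and the true positive definite covariance $\Sigma\in\M_0$ may otherwise depend on $n$ arbitrarily.
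\end{description}
In Setting D, $k_{jl}$ is a difference of edge counts. No bound is placed on the degrees, the condition number or the number of candidates.

\subsection{Limit experiments}
We use a local parameter $h\in\R^d$ for which the truth is $h=0$. Let $\Lambda(h)$ be the log-likelihood ratio against the truth, set to $-\infty$ outside the parameter space. We normalize $\ell_j=\sup_{h\in\M_j}\Lambda(h)$, so that $\ell_0\ge0$. Write $\Lambda_Z(h)=\langle Z,h\rangle-\|h\|^2/2$.

\begin{lemma}\label{lem:flat}
In both settings there are local coordinates in which $\Lambda$ is concave, numbers $\rho\to\infty$ and $\epsilon$ with $d\le\rho^2$ and $\epsilon\rho^2\to0$, and a standard Gaussian vector $Z$ coupled to the data, such that the following hold for large $n$.
\begin{enumerate}
\item[(a)] $\Pr(\|Z\|\le\rho)\to1$, and $\sup_{B(5\rho)}|\Lambda-\Lambda_Z|\to0$ in probability.
\item[(b)] Let $\M$ be a candidate or encompassing model, and let $\tilde\M$ be its affine tangent space at a point of $B(3\rho)$. Each point of $\M\cap B(4\rho)$ is within $\epsilon\rho$ of $\tilde\M$, and each point of $\tilde\M\cap B(4\rho)$ is within $\epsilon\rho$ of $\M$. The projections onto the tangent spaces of $\M$ at any two points of $B(3\rho)$ differ by at most $\epsilon$ in operator norm.
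\end{enumerate}
\end{lemma}
\begin{proof}
In both cases we shall have $\rho^6/n\to0$ and $\epsilon=C\rho/\sqrt n$ for a constant $C$.

\emph{Setting E.} Give $\theta$ the coordinate $h=\sqrt n\,\mathcal I(\theta_n)^{1/2}(\theta-\theta_n)$, where $\mathcal I$ is the Fisher information. Then $\Lambda(h)=\Lambda_{Z_n}(h)+O(\|h\|^3/\sqrt n)$ for $\|h\|=o(\sqrt n)$, where the standardized score $Z_n$ converges in law to $\N(0,I)$. Couple so that $Z_n-Z\to0$ in probability. Then let $\rho\to\infty$ so slowly that $\rho\|Z_n-Z\|\to0$ in probability. This gives (a). A model that does not contain $\lim\theta_n$ eventually misses $B(3\rho)$. Any other model is the graph of a $C^2$ function near that limit, and Taylor's theorem gives (b).

\emph{Setting D.} For a covariance $\Sigma'$ put $K=\Sigma^{1/2}\Sigma'^{-1}\Sigma^{1/2}$ and $h=\sqrt{n/2}\,(I-K)$. These lie in the space of symmetric matrices, of dimension $d=p(p+1)/2$. With $S_n$ the sample covariance about zero, let $Z_n=\sqrt{n/2}\,(\Sigma^{-1/2}S_n\Sigma^{-1/2}-I)$. Then, for $\|h\|=o(\sqrt n)$,
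\[
\Lambda(h)=\langle Z_n,h\rangle+\sqrt{n/2}\,\Tr h+\frac n2\log\det\big(I-\sqrt{2/n}\,h\big)=\Lambda_{Z_n}(h)+O(\|h\|^3/\sqrt n).
\]
When $p^3/n\to0$, the total variation distance between the standardized Wishart matrix $Z_n$ and a standard Gaussian vector in this space tends to zero \citep{jiang,bubeck}. Thus we may take $Z=Z_n$ with probability tending to one. Choosing $\rho/p\to\infty$ gives (a).

For (b), put $\sigma=\rho/\sqrt n$. In the coordinate $K$ it suffices to show that, within distance $O(\sigma)$ of $I$, the model is within $O(\sigma^2)$ of its tangent spaces and conversely, and that the tangent projections vary by $O(\sigma)$. All constants below are absolute.

Order the vertices topologically. The model consists of the matrices $K=A^\T A$ with $A=A^\circ\Sigma^{1/2}$. Here $A^\circ$ is lower triangular, has positive diagonal, and has its other nonzero entries on edges. Fix a point $K_1=A_1^\T A_1$ of the model within $O(\sigma)$ of $I$, so that the singular values of $A_1$ lie in $[1/2,2]$. Write $A=(I+U)A_1$. Then
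\[
K=K_1+A_1^\T EA_1,\qquad E=U+U^\T+U^\T U ,
\]
and $U=(A^\circ-A_1^\circ)(A_1^\circ)^{-1}$ ranges over those elements of a linear space $\mathcal U$ of lower triangular matrices for which $I+U$ has positive diagonal.

A triangular $U$ satisfies $\|U+U^\T\|\ge\sqrt2\|U\|$. Hence $\|E\|\ge\|U\|$ whenever $\|U\|\le2/5$. The triangular factor $I+U$ of $I+E$ is unique and continuous in $E$. Following it along the segment from $0$ to $E$ shows that $\|U\|\le\|E\|$ whenever $\|E\|<2/5$.

A point of the model within $O(\sigma)$ of $K_1$ therefore has $\|U\|=O(\sigma)$, and is within $O(\sigma^2)$ of the tangent point $K_1+A_1^\T(U+U^\T)A_1$. Conversely, every tangent point within $O(\sigma)$ of $K_1$ has this form with $U\in\mathcal U$ and $\|U\|=O(\sigma)$, and this $U$ gives a point of the model within $O(\sigma^2)$ of it. Finally, the differential of $U\mapsto K$ at such a $U$ differs by $O(\sigma)$ in operator norm from the differential at zero, whose smallest singular value is at least $\sqrt2/4$. So the projections onto their ranges differ by $O(\sigma)$.
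\end{proof}

\subsection{Approximation of the likelihood ratios}
Let $\tilde\J$ index the candidates that meet $B(3\rho)$. For $j\in\tilde\J$, let $\tilde\M_j$ be the affine tangent space at some $h_j\in\M_j\cap B(3\rho)$, with $h_0=0$. These are nonrandom affine models for the mean of $Z$, and $\tilde\M_0$ is true. Put $\tilde\ell_j=\sup_{\tilde\M_j}\Lambda_Z$, and define $\kappa_{jl}$ from these affine models by \eqref{eq:kappa}.

\begin{proposition}\label{prop:transfer}
There are numbers $\eta_n\to0$ such that $\kappa_{jl}\le k_{jl}+\eta_n$ for all $j,l\in\tilde\J$ and, with probability tending to one,
\begin{enumerate}
\item[(i)] $\tilde\ell_l\le\ell_l+\eta_n$ for every $l\in\tilde\J$;
\item[(ii)] every $j$ with $\ell_j>0$ belongs to $\tilde\J$ and satisfies $\ell_j\le\tilde\ell_j+\eta_n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $P'$ and $P''$ be the tangent projections of $\M_{jl}$ at $h_j$ and $h_l$. Then $P_j\preceq P'\preceq P''+\epsilon I$ and $P_l\preceq P''$. So $P_j-P_l$ is dominated by the positive semidefinite matrix $P''-P_l+\epsilon I$. Its trace is $k_{jl}+d\epsilon$, and $d\epsilon\to0$.

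Now suppose $\|Z\|\le\rho$, so that $\Lambda_Z$ is $6\rho$-Lipschitz on $B(5\rho)$. Its maximizer on $\tilde\M_l$ is the projection of $Z$, which lies in $B(4\rho)$. Since $\epsilon\rho^2\to0$, Lemma~\ref{lem:flat} gives (i). On the sphere of radius $3\rho$ we have $\Lambda_Z\le-3\rho^2/2$, and so $\Lambda<0$ there with probability tending to one. By concavity and $\Lambda(0)=0$, we then have $\Lambda<0$ outside $B(3\rho)$. Thus a positive $\ell_j$ is a supremum over $\M_j\cap B(3\rho)$, and Lemma~\ref{lem:flat} gives (ii).
\end{proof}

\section{The envelope of the gap}\label{sec:envelope}
\begin{theorem}\label{thm:envelope}
For every $x>0$,
\[
e^{-x/4}\le\err(x)\le e^{-x/4}+(x+20)e^{-5x/16}.
\]
In particular, $e^{x/4}\err(x)\to1$ as $x\to\infty$.
\end{theorem}

The proof compares two events: that $Y_j$ is near $y+t$ while all its rivals are below $y$, and that $Y_j$ is near $y$ while all its rivals are below $y$. Events of the second kind are disjoint for different $j$, and together they say that the maximum is near $y$. We show that the first event is less likely than the second by a factor $e^{-t/2}$. Summing over $j$ and $y$ then loses nothing to multiplicity. The comparison is valid only at levels $y$ that are not far in the lower tail of the maximum, and we arrange this by discarding a few of the candidates.

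\subsection{A one-dimensional inequality}
\begin{lemma}\label{lem:oned}
Let $f>0$ on $[u_0,u_1]$, with $\log f(u)+u^2/2$ concave. Let $t,R>0$ and $0\le L\le3t/4$, and suppose that
\[
2\log\frac{f(u_0)}{f(u_1)}\ge\Delta:=\max\Big(t+\frac{R^2}4,\ \frac{3t}2\Big)-2L .
\]
Then $f(u)\ge e^gf(u_1)$ whenever $u_0\le u\le u_1-t/R$, where $g=\min\{t/2,\,(5t/8-L)_+\}$.
\end{lemma}
\begin{proof}
Note that $\Delta\ge0$. Put $b=u_1-u_0$, $w=u_1-u$ and $h=t/R$, so that $h\le w\le b$. By concavity,
\[
\log\frac{f(u)}{f(u_1)}\ge G:=\frac{w\Delta}{2b}+\frac{w(b-w)}2\ge0 .
\]
This settles the case $g=0$. Otherwise $g=t/2-\xi$ with $\xi=(L-t/8)_+<t/2$. Since $2L\le t/4+2\xi$,
\begin{equation}\label{eq:Delta}
\Delta\ge2g,\qquad \Delta\ge R^2/4+3g/2-\xi/2 .
\end{equation}

If $w\ge\sqrt\Delta$, then $G-\Delta/2=(b-w)(w-\Delta/b)/2\ge0$, and so $G\ge g$.

If $w<\sqrt\Delta$, the inequality of arithmetic and geometric means gives $G\ge w\sqrt\Delta-w^2/2$. The right side is increasing on $[0,\sqrt\Delta]$, so we may replace $w$ by any smaller positive number. When $h^2\ge2g$, replacing $w$ by $\sqrt{2g}$ gives $G\ge g$ by \eqref{eq:Delta}. When $h^2<2g$, we replace $w$ by $h$, and it suffices to show $\Delta\ge(g/h+h/2)^2$. In this case $R^2>t^2/(2g)\ge t$ and $(g/h+h/2)^2\le g^2R^2/t^2+3g/2$. By \eqref{eq:Delta},
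\[
\Delta-\Big(\frac gh+\frac h2\Big)^2\ge R^2\Big(\frac14-\frac{g^2}{t^2}\Big)-\frac\xi2=\frac{R^2\xi(t-\xi)}{t^2}-\frac\xi2\ge0 .\qedhere
\]
\end{proof}

\subsection{Comparing two levels inside a convex set}
We use the localization lemma of \citet{lovasz}; see also \citet{kls}. Its application to Gaussian measures restricted to convex sets follows \citet{bobkov}.

\begin{lemma}[Lov\'asz and Simonovits]\label{lem:loc}
Let $H_1,H_2$ be lower semicontinuous, integrable functions on $\R^d$ with positive integrals. There are points $a,b\in\R^d$ and an affine function $\nu$, positive on $(0,1)$, such that
\[
\int_0^1H_i\big((1-u)a+ub\big)\,\nu(u)^{d-1}\dd u>0\qquad(i=1,2).
\]
\end{lemma}

For $t>0$, define
\[
\delta=4e^{-3t/4},\qquad r(v)=\min\big\{1,\ \max\big(e^{-t/2},\,4e^{-5t/8}/v\big)\big\}\quad(v>0).
\]

\begin{proposition}\label{prop:shell}
Let $Y$ be admissible and let $C$ be open and convex. Let $y\ge0$, $\eta>0$ and $m\ge y+t+2\eta$. If $\delta<v\le\gamma(C\cap\{Y<y\})$, then
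\[
\gamma(C\cap\{m<Y<m+\eta\})\le r(v)\,\gamma(C\cap\{y\le Y\le y+\eta\}).
\]
\end{proposition}
\begin{proof}
By continuity of $r$, we may assume $v<\gamma(C\cap\{Y<y\})$. Put $L=\log(4/v)\in(0,3t/4)$, so that $r(v)=e^{-g}$ with $g$ as in Lemma~\ref{lem:oned}. Let $W=W_{1/2}+W_{3/4}$ and
\[
I_1=[y,y+\eta],\qquad I_2=[y+t+\eta,\,y+t+2\eta],\qquad I_3=(m,m+\eta).
\]
Suppose that the conclusion fails. With $\bar C$ the closure of $C$, consider
\begin{align*}
H_1&=\varphi\,\big[\I_C\,\I\{Y\in I_3\}-r(v)\,\I_{\bar C}\,\I\{Y\in I_1\}\big],\\
H_2&=\varphi\,\Big[\I_C\,\I\{Y<y\}-\frac{v\sqrt{2\pi}}{4\eta}\,\I_{\bar C}\,\I\{Y\in I_2\}\,\|\nabla Y\|\,W\Big].
\end{align*}
Both are lower semicontinuous and integrable. The integral of $H_1$ is positive by supposition, as $\bar C\setminus C$ is null. The integral of $H_2$ is positive by Lemma~\ref{lem:moments}.

Take the segment given by Lemma~\ref{lem:loc}. It is nondegenerate, since it contains a point with $Y\in I_3$ and a point with $Y<y$. Parametrize it by arc length $u$, and let $J$ be the compact interval on which it lies in $\bar C$. Let $f$ be the restriction of $\varphi\,\nu^{d-1}$ to $J$. Then $\log f(u)+u^2/2$ is concave, $Y$ is convex on $J$, and its derivative satisfies $|Y'|\le\|\nabla Y\|$. With all integrals restricted to $J$,
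\begin{align}
\int_{Y\in I_3}f\dd u&>r(v)\int_{Y\in I_1}f\dd u,\label{eq:needle1}\\
\int_{Y<y}f\dd u&>\frac{v\sqrt{2\pi}}{4\eta}\int_{Y\in I_2}|Y'|\,Wf\dd u.\label{eq:needle2}
\end{align}

Let $u_0$ maximize $f$ on the interval $J_0=J\cap\{Y\le y\}$. Concavity of $\log f(u)+u^2/2$ gives $f(u)\le f(u_0)e^{-(u-u_0)^2/2}$ on $J_0$. So the left side of \eqref{eq:needle2} is at most $\sqrt{2\pi}f(u_0)$.

Consider the part of $J$ to the right of $J_0$, and suppose that it meets $\{Y\in I_3\}$. There $Y$ is strictly increasing and passes through all of $I_2$, so $Y'$ integrates to $\eta$ over $\{Y\in I_2\}$. By \eqref{eq:needle2}, some $u_1$ on this side has $Y(u_1)\in I_2$ and
\[
W(u_1)f(u_1)\le e^Lf(u_0).
\]
Put $R=Y'(u_1)>0$. Since $Y(u_1)\ge t$, we have $W(u_1)\ge\max(e^{t/2+R^2/8},e^{3t/4})$. Thus Lemma~\ref{lem:oned} applies, and in particular $f(u_0)\ge f(u_1)$.

If $u$ is on this side and $Y(u)\in I_1$, then convexity gives $t\le Y(u_1)-Y(u)\le R(u_1-u)$. Hence $f(u)\ge f(u_1)/r(v)$. These points form an interval of length at least $\eta/R$, because $Y'\le R$ on it.

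If $u$ is on this side and $Y(u)\in I_3$, then $u>u_1$. Hence $f(u)\le f(u_1)$, by log-concavity and $f(u_0)\ge f(u_1)$. These points form an interval of length at most $\eta/R$, because $Y'\ge R$ on it.

It follows that $\int_{Y\in I_3}f\le r(v)\int_{Y\in I_1}f$ to the right of $J_0$. This is trivially true if that side does not meet $\{Y\in I_3\}$. The same argument applies to the left of $J_0$, and the sum of the two inequalities contradicts \eqref{eq:needle1}.
\end{proof}

\subsection{Summing over the models}
\begin{proposition}\label{prop:main}
Let $Y_1,\dots,Y_N$ be admissible and let $\tau>0$. Put
\[
E_j=\{Y_j>\tau\text{ and }Y_j>Y_l+\tau\text{ for all }l\neq j\}.
\]
Then $\gamma(\bigcup_jE_j)\le\beta(2\tau)$.
\end{proposition}
\begin{proof}
A constant admissible polynomial is nonpositive. Its event is empty, and deleting it only enlarges the other events. So we assume that no $Y_j$ is constant. Then the maximum of any nonempty subfamily has a continuous distribution function.

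Fix $0<t<\tau$. Write $E=\bigcup_jE_j$, $q_j=\gamma(E_j)$ and $q=\gamma(E)=\sum_jq_j$. Lemma~\ref{lem:moments} with $s=3/4$ gives $q_j\le\delta/4$. We claim that
\begin{equation}\label{eq:claim}
q\le2\sqrt{q\delta}+\int_0^1r(v)\dd v .
\end{equation}
This is clear if $q\le\delta$, so suppose $q>\delta$.

\emph{Discarding candidates.} Let $V=\max_jY_j-\tau$, which is positive on $E$. Choose $y_0>0$ such that $\gamma(E\cap\{V\le y_0\})=\sqrt{q\delta}$, and put $a_j=\gamma(E_j\cap\{V\le y_0\})$. List the indices with $q_j>0$ in decreasing order of $a_j/q_j$. Let $\mathcal B$ be the shortest initial segment with $\sum_{\mathcal B}a_j>\delta$, and let $\mathcal B'$ be $\mathcal B$ without its last element. The ordering implies
\[
\delta\ge\sum_{\mathcal B'}a_j\ge\frac{\sqrt{q\delta}}q\sum_{\mathcal B'}q_j .
\]
Therefore $\sum_{\mathcal B}q_j\le\sqrt{q\delta}+\delta/4$. With $\mathcal A$ the complement of $\mathcal B$, we obtain
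\begin{equation}\label{eq:split}
q\le2\sqrt{q\delta}+\delta/4+\sum_{j\in\mathcal A}\gamma(E_j\cap\{V>y_0\}).
\end{equation}
Let $F(y)=\gamma(Y_l<y\text{ for all }l\in\mathcal A)$. If $j\in\mathcal B$, then on $E_j\cap\{V\le y_0\}$ every $Y_l$ with $l\in\mathcal A$ is below $y_0$. Hence $F(y_0)\ge\sum_{\mathcal B}a_j>\delta$, which is the purpose of discarding $\mathcal B$.

\emph{The remaining candidates.} Suppose that $\mathcal A$ is nonempty, since otherwise the sum in \eqref{eq:split} is zero. Let $0<\eta\le(\tau-t)/3$ and $y_i=y_0+i\eta$. For $j\in\mathcal A$ and $i\ge1$, the set
\[
C_{ji}=\{Y_l<y_i\text{ for all }l\in\mathcal A\setminus\{j\}\}
\]
is open and convex, and $\gamma(C_{ji}\cap\{Y_j<y_i\})=F(y_i)>\delta$. The event $E_j\cap\{y_{i-1}<V\le y_i\}$ is contained in $C_{ji}\cap\{m<Y_j\le m+\eta\}$, where $m=y_i+\tau-\eta\ge y_i+t+2\eta$. By Proposition~\ref{prop:shell}, its probability is at most
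\[
r(F(y_i))\,\gamma(C_{ji}\cap\{y_i\le Y_j\le y_{i+1}\}).
\]
For fixed $i$, the events in this display are disjoint as $j$ varies, and each implies $y_i\le\max_{\mathcal A}Y_l\le y_{i+1}$. So the sum in \eqref{eq:split} is at most
\[
\sum_{i\ge1}r(F(y_i))\{F(y_{i+1})-F(y_i)\}.
\]
As $\eta\to0$ this tends to $\int_{F(y_0)}^1r\le\int_\delta^1r$, because $F$ is uniformly continuous. Since $r=1$ on $(0,\delta]$, the claim \eqref{eq:claim} follows.

\emph{Solving for $q$.} The function $r-e^{-t/2}$ is nonnegative, vanishes beyond $4e^{-t/8}$, and has integral $2te^{-5t/8}$ over $(0,\infty)$. Writing $q=\zeta^2e^{-t/2}$ with $\zeta\ge0$, we get from \eqref{eq:claim} that
\[
\zeta^2\le1+(2t+4\zeta)e^{-t/8}.
\]
If $\zeta>5$, this would give $24<(2t+20)e^{-t/8}$, whereas the right side is at most $20$. So $\zeta\le5$, and $q\le e^{-t/2}+(2t+20)e^{-5t/8}=\beta(2t)$. Let $t\uparrow\tau$.
\end{proof}

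\begin{proof}[Proof of Theorem~\ref{thm:envelope}]
The lower bound is Proposition~\ref{prop:lower}. For the upper bound, condition as in Lemma~\ref{lem:reduction}. An error implies that some $Y_j$ with $j\neq0$ exceeds $Y_0=0$ and all the other $Y_l$ by more than $x/2$. Apply Proposition~\ref{prop:main} with $\tau=x/2$, and integrate over the conditioning variable.
\end{proof}

\begin{corollary}
Place the uniform prior on any finite set of hypotheses $\N(\theta_j,I_d)$. Whichever of them is true, the probability that some other hypothesis receives posterior odds greater than $B>1$ is at most $\beta(2\log B)=\{1+o(1)\}B^{-1/2}$ as $B\to\infty$.
\end{corollary}
\begin{proof}
Such a hypothesis has a likelihood ratio greater than $B$ against each of the others.
\end{proof}

\section{Model selection procedures}\label{sec:procedures}
By Theorem~\ref{thm:envelope}, the smallest margin that guarantees error at most $\alpha$ for all affine families is $4\log(1/\alpha)+o(1)$ as $\alpha\to0$. Table~\ref{tab:margins} gives the two bounds at conventional levels.

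\begin{table}[ht]
\centering
\caption{Margins for the gap rule, for any number of affine models}\label{tab:margins}
\begin{tabular}{lccc}
\toprule
$\alpha$ & $0.05$ & $0.01$ & $0.001$\\
\midrule
necessary, $4\log(1/\alpha)$ & $11.98$ & $18.42$ & $27.63$\\
sufficient, $\beta(x)\le\alpha$ & $22$ & $28$ & $36$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Uniform error control}
When several models fit about equally well, it is more informative to report them than to abstain. Fix margins $x_0,x_1,\ldots\in(0,\infty]$. Call a nonempty set $S\subseteq\J$ with $2^i\le|S|<2^{i+1}$ \emph{separated} if
\[
\lambda_{jl}>x_i+4k_{jl}\qquad\text{for all }j\in S,\ l\notin S .
\]
The full set $\J$ is separated. Separated sets are initial segments of the ranking by likelihood, so there is a smallest one, $\hat S$. It is obtained by cutting the ranked list at its first sufficiently large gap. The gap rule \eqref{eq:rule} is the special case $x_0=x$ and $x_i=\infty$ for $i\ge1$. With $\beta(\infty)=0$, put
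\[
\alpha=\beta(x_0)+3\sum_{i\ge1}\beta(x_i).
\]

\begin{theorem}\label{thm:control}
For every finite family of affine Gaussian models and every $\theta\in\M_0$, we have $\Pr(0\notin\hat S)\le\alpha$. In Settings E and D, we have $\limsup_n\Pr(0\notin\hat S)\le\alpha$. In particular, the error of the gap rule is at most $\beta(x)$ in the same senses.
\end{theorem}
\begin{proof}
Consider affine models first. Let $G_i$ be the event that $0\notin\hat S$ and $2^i\le|\hat S|<2^{i+1}$. Theorem~\ref{thm:envelope} gives $\Pr(G_0)\le\beta(x_0)$.

For $i\ge1$ we isolate one member of $\hat S$ at random, in the manner of \citet{valiant}. Put $a=2^{-i}\log2$. Independently of the data, form a subfamily that contains $\M_0$ and contains each other model independently with probability $1-e^{-a}$. Given data in $G_i$ with $|\hat S|=m$, the subfamily contains exactly one member of $\hat S$ with probability
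\[
m(e^a-1)e^{-ma}\ge ma\,e^{-ma}\ge\tfrac12\log2>\tfrac13 ,
\]
since $\log2\le ma\le2\log2$. When this happens, the gap rule with margin $x_i$ errs on the subfamily. Applying Theorem~\ref{thm:envelope} conditionally on the subfamily gives $\Pr(G_i)\le3\beta(x_i)$. Sum over $i$.

In Settings E and D we may assume $\alpha<1$, so that all $x_i>1$. Work on the event of Proposition~\ref{prop:transfer}, and suppose $0\notin\hat S$. Every $j\in\hat S$ has $\ell_j>\ell_0\ge0$. Hence $\hat S\subseteq\tilde\J$, and
\[
2(\tilde\ell_j-\tilde\ell_l)>x_i-8\eta_n+4\kappa_{jl}\qquad(j\in\hat S,\ l\in\tilde\J\setminus\hat S),
\]
where $2^i\le|\hat S|<2^{i+1}$. So $\hat S$ is separated in the affine family $(\tilde\M_j)$ with margins $x_i-8\eta_n$, and the smallest separated set of that family omits $0$. Since $\beta(x-8\eta_n)\le e^{5\eta_n/2}\beta(x)$, the first part gives $\Pr(0\notin\hat S)\le e^{5\eta_n/2}\alpha+o(1)$.
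\end{proof}

The sequences of true parameters are arbitrary. The guarantee is therefore uniform over compact sets in Setting E, and over all covariance matrices and all families of graphs in Setting D. It applies to each true model if there are several.

For a given level $\alpha$, one can choose the margins by $\beta(x_0)=\alpha/2$ and $3\beta(x_i)=\alpha/\{(i+1)(i+2)\}$. The margin for reporting $m\ge3$ models is then $4\log(1/\alpha)+8\log\log m+O(1)$. It depends on the size of the answer, but not on the number of candidates.

\subsection{Power}
Return to the setting of Lemma~\ref{lem:samples}, with $D_l>0$ for all $l\ne0$. Let $\pow_n$ be the probability that, with $n$ observations, $\M_0$ has the strictly largest likelihood. Let $\pow_n^*$ be the same probability when $\M_0$ is replaced by the point $\theta$ and each $\M_l$ by the point $\theta_l$. These are the success rates of maximum likelihood with no error control, in the actual problem and in its oracle version.

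\begin{proposition}\label{prop:power}
Suppose that $n'\ge n+\max_{l\ne0}(x+4k_{0l})/D_l$. With $n'$ observations, the gap rule selects $\M_0$ with probability at least $\pow_n+\pow_n^*-1$. If all the hypotheses are simple, it does so with probability at least $\pow_n$.
\end{proposition}
\begin{proof}
Represent the sample mean at each sample size $n$ as $\theta+Z/\sqrt n$, with a common standard Gaussian $Z$. Put $b_l=\theta-\theta_l$, which is orthogonal to $V_l$. Then
\[
\lambda_{0l}(n)=\|(I-P_l)Z\|^2-\|(I-P_0)Z\|^2+2\sqrt n\,\langle Z,b_l\rangle+n\|b_l\|^2 .
\]
Success in the oracle problem means that $2\langle Z,b_l\rangle>-\sqrt n\,\|b_l\|^2$ for all $l\neq0$. On that event,
\[
\lambda_{0l}(n')-\lambda_{0l}(n)\ge\sqrt{n'}\,(\sqrt{n'}-\sqrt n)\,\|b_l\|^2\ge(n'-n)D_l\ge x+4k_{0l}.
\]
If also $\lambda_{0l}(n)>0$ for all $l\neq0$, the gap rule selects $\M_0$. For simple hypotheses the two success events coincide.
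\end{proof}

For simple hypotheses, maximum likelihood has the largest average probability of correct selection among all procedures. The gap rule matches its success rate at every hypothesis after about $4\log(1/\alpha)/\min_lD_l$ further observations. By Lemma~\ref{lem:samples}, as $\alpha\to0$ and the power tends to one, every valid procedure needs about a quarter of this number in total.

\subsection{Orienting a skeleton}
Suppose that the skeleton of a Gaussian DAG is known, and let the candidates be the Markov equivalence classes with that skeleton. On three vertices with two edges, this is the problem of \citet{guo}, and $k_{01}=k_{10}=1$. In general there can be exponentially many candidates, and Theorem~\ref{thm:control} applies to all of them at once.

Nearby classes need only small margins. Suppose two DAGs differ by reversing an edge between $u$ and $v$, and give both vertices the union of their other parents. The resulting graph is acyclic and the edge is now covered, so its model contains both candidates. We may therefore take $k_{jl}$ to be the number of other vertices that are parents of exactly one of $u$ and $v$. This number does not depend on the size of the graph.

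\begin{example}
The exponent $1/4$ cannot be improved for DAGs. Let the skeleton consist of $N$ disjoint paths on three vertices. In $\M_0$ all $N$ middle vertices are colliders, and in $\M_j$ all but the $j$th are. Completing two of the paths to triangles shows that we may take $k_{jl}\le2$. Let $\M_0$ be true, with correlation $(R/\sqrt n)^{1/2}$ along every edge. By the weak-weak limit of \citet{guo}, the statistics $\lambda_{j0}$ converge in law to independent copies of $\N(-R^2,4R^2)$. The proof of Proposition~\ref{prop:lower}, with $x+8$ in place of $x$, shows that the supremum of the limiting error over $N$ and $R$ is at least $e^{-2}e^{-x/4}$.
\end{example}

\section{Discussion}\label{sec:discussion}
We have shown that the lead of the best model over its rivals has a frequentist calibration that does not depend on how many models were compared. For simple Gaussian hypotheses, the passage from two candidates to arbitrarily many replaces the bound $1/B$ on misleading evidence by $\{1+o(1)\}B^{-1/2}$. Composite models add a margin that depends only on the parameters in which two candidates differ.

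The bound is designed for large families. For a single triple, the margin $3.19$ of \citet{guo} at level $0.05$ is far smaller than ours. For simple hypotheses at that level, our explicit margin $22$ improves on $2\log(N/\alpha)$ once $N$ exceeds about $3000$. As in their work, one of the candidates must be true. The rule also needs the likelihood of every rival, or upper bounds on them, and we have not addressed this computation.

Several questions remain. We conjecture that $\err(x)=e^{-x/4}$ for every $x$, which would make the first row of Table~\ref{tab:margins} sufficient; we have proved only the asymptotic equality. We do not know the best coefficient of $k_{jl}$, or whether the iterated logarithm in the confidence set is needed. Finally, the condition $p^6/n\to0$ enters only through the approximation in Section~\ref{sec:local}. It would be valuable to have a version for sparse DAGs with more vertices than observations.

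\begin{thebibliography}{99}
\bibitem[Bobkov(2003)]{bobkov} Bobkov, S. G. (2003). Localization proof of the Bakry--Ledoux isoperimetric inequality and some applications. \emph{Theory Probab. Appl.} 47, 308--314.
\bibitem[Bubeck et al.(2016)]{bubeck} Bubeck, S., Ding, J., Eldan, R. and R\'acz, M. Z. (2016). Testing for high-dimensional geometry in random graphs. \emph{Random Structures Algorithms} 49, 503--532.
\bibitem[Burnham and Anderson(2002)]{burnham} Burnham, K. P. and Anderson, D. R. (2002). \emph{Model Selection and Multimodel Inference}, 2nd ed. Springer.
\bibitem[Derrida(1981)]{derrida} Derrida, B. (1981). Random-energy model: an exactly solvable model of disordered systems. \emph{Phys. Rev. B} 24, 2613--2626.
\bibitem[Edgar and Battey(2026)]{edgar} Edgar, C. and Battey, H. (2026). On inferential equivalence classes of causal models. arXiv:2608.08327.
\bibitem[Evans(2020)]{evans} Evans, R. J. (2020). Model selection and local geometry. \emph{Ann. Statist.} 48, 3513--3544.
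\bibitem[Ferrari and Yang(2015)]{ferrari} Ferrari, D. and Yang, Y. (2015). Confidence sets for model selection by $F$-testing. \emph{Statist. Sinica} 25, 1637--1658.
\bibitem[Fithian et al.(2014)]{fithian} Fithian, W., Sun, D. and Taylor, J. (2014). Optimal inference after model selection. arXiv:1410.2597.
\bibitem[Forney(1968)]{forney} Forney, G. D. (1968). Exponential error bounds for erasure, list, and decision feedback schemes. \emph{IEEE Trans. Inform. Theory} 14, 206--220.
\bibitem[Guo and Richardson(2020)]{guo} Guo, F. R. and Richardson, T. S. (2020). On testing marginal versus conditional independence. \emph{Biometrika} 107, 771--790. arXiv:1906.01850.
\bibitem[Gutmann and Maymin(1987)]{gutmann} Gutmann, S. and Maymin, Z. (1987). Is the selected population the best? \emph{Ann. Statist.} 15, 456--461.
\bibitem[Hung and Fithian(2019)]{hung} Hung, K. and Fithian, W. (2019). Rank verification for exponential families. \emph{Ann. Statist.} 47, 758--782.
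\bibitem[Jiang and Li(2015)]{jiang} Jiang, T. and Li, D. (2015). Approximation of rectangular beta-Laguerre ensembles and large deviations. \emph{J. Theoret. Probab.} 28, 804--847.
\bibitem[Kane(2011)]{kane} Kane, D. M. (2011). The Gaussian surface area and noise sensitivity of degree-$d$ polynomial threshold functions. \emph{Comput. Complexity} 20, 389--412.
\bibitem[Kannan et al.(1995)]{kls} Kannan, R., Lov\'asz, L. and Simonovits, M. (1995). Isoperimetric problems for convex bodies and a localization lemma. \emph{Discrete Comput. Geom.} 13, 541--559.
\bibitem[Kass and Raftery(1995)]{kass} Kass, R. E. and Raftery, A. E. (1995). Bayes factors. \emph{J. Amer. Statist. Assoc.} 90, 773--795.
\bibitem[Lov\'asz and Simonovits(1993)]{lovasz} Lov\'asz, L. and Simonovits, M. (1993). Random walks in a convex body and an improved volume algorithm. \emph{Random Structures Algorithms} 4, 359--412.
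\bibitem[Robins et al.(2003)]{robins} Robins, J. M., Scheines, R., Spirtes, P. and Wasserman, L. (2003). Uniform consistency in causal inference. \emph{Biometrika} 90, 491--515.
\bibitem[Royall(2000)]{royall} Royall, R. (2000). On the probability of observing misleading statistical evidence. \emph{J. Amer. Statist. Assoc.} 95, 760--768.
\bibitem[Shi(2015)]{shi} Shi, X. (2015). A nondegenerate Vuong test. \emph{Quant. Econ.} 6, 85--121.
\bibitem[Sood(2025)]{sood} Sood, A. (2025). Powerful rank verification for multivariate Gaussian data with any covariance structure. arXiv:2503.01065.
\bibitem[Tse(2026)]{tse} Tse, T. (2026). Model confidence sets via universal inference. arXiv:2612.43041.
\bibitem[Valiant and Vazirani(1986)]{valiant} Valiant, L. G. and Vazirani, V. V. (1986). NP is as easy as detecting unique solutions. \emph{Theoret. Comput. Sci.} 47, 85--93.
\bibitem[Vuong(1989)]{vuong} Vuong, Q. H. (1989). Likelihood ratio tests for model selection and non-nested hypotheses. \emph{Econometrica} 57, 307--333.
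\bibitem[Wasserman et al.(2020)]{wasserman} Wasserman, L., Ramdas, A. and Balakrishnan, S. (2020). Universal inference. \emph{Proc. Natl. Acad. Sci. USA} 117, 16880--16890.
\end{thebibliography}

\end{document}
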